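# Persistence and Strength of Periodicity Manifestations in Non-Locally Coupled Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimada and Tsukada proposed, from simulations of three models, that the periodicity manifestations of non-locally coupled logistic maps are governed by one number, essentially the sum $F$ of the squared couplings. We decide this hypothesis for stable cluster attractors at small $F$, for all decreasing couplings in all dimensions. Persistence is universal: under an explicit stability condition, an attractor of the globally coupled maps survives for a time at least $e^{c/F}$, whatever the lattice size. Strength is not exactly universal, and we derive the law that replaces the hypothesis. For the period three attractor with random phases at $a=1.90$, equal $F$ fixes the cluster width within a factor $1.4$ among the three models. Yet in one dimension two of them have squared widths that differ by at least 44% as $F\to0$.

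## 1. Introduction

In Kaneko's globally coupled map lattice (GCML), $N$ logistic maps interact only through their mean field [1]. Even when each map is chaotic and the coupling is weak, the periodic windows of the single map reappear in the collective motion [2,3]. The maps gather in a few periodically moving clusters, and the mean square deviation (MSD) of the mean field shows a valley or a peak. These are the periodicity manifestations (PM's). The clearest have period three: the maximally symmetric cluster attractor with three equal clusters (p3c3 MSCA), and a state with two clusters (p3c2).

Shimada and Tsukada [4] replaced the uniform coupling by distance-dependent weights $W_{PQ}$. From simulations in dimension $D=1,2,3$, they proposed that PM's have the same strength whenever
$$\mathcal F=F-\frac1N,\qquad F\equiv\sum_Q W_{PQ}^2,$$
is the same. Their estimate neglects spatial correlations.

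Later rigorous work treats Gaussian fluctuations under global coupling [5], time-uniform bounds for noisy maps [6], synchronized clusters at $N=\infty$ [7], and exponentially long times for hubs in networks of expanding maps [8]. To our knowledge, none of it covers noiseless logistic maps at fixed $F$ on a lattice of arbitrary size. Such a lattice contains rare regions where the local mean field is far from its average, and these regions may grow [9].

In this Letter we prove that $F$ alone guarantees a very long life for PM's (Theorem 1). We then compute the leading deviation from the GCML with all correlations included (Theorem 2). It depends on the spectrum of $W$, and not only on $F$.

## 2. Non-local models and their cluster states

Let $\Lambda$ be a periodic $D$-dimensional lattice of side $2\rho_{\max}+1$ with $N$ sites. As in [4], distance is measured in the maximum norm. The model is
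$$x_P(t+1)=(1-\varepsilon)f(x_P(t))+\varepsilon h_P(t),\qquad h_P=\sum_QW_{PQ}f(x_Q),\tag{1}$$
with $f(x)=1-ax^2$, $0<a\le2$, $0<\varepsilon<1$ and $x_P\in[-1,1]$.

### *2.1. A class of couplings: decreasing kernels*

We take $W_{PQ}=w(|P-Q|)$, with $w\ge0$ non-increasing and $\sum_QW_{PQ}=1$. This includes the power law (POW$_\alpha$), exponential (EXP$_{\rho_0}$) and sharply cut off (CML$_\kappa$) models of [4]. If $U_\rho$ is the average over a cube of radius $\rho$, then
$$W=\sum_{\rho=0}^{\rho_{\max}}\pi_\rho U_\rho,\qquad \pi_\rho\ge0,\quad\sum_\rho\pi_\rho=1 .$$
We write $W_R$ for the part of this sum with $\rho\le R$.

The eigenvalues of $U_\rho$ are products of factors $\sin nx/(n\sin x)$ with $n=2\rho+1$. Such a factor has minimum $-1/3$ for $n=3$ and $-1/4$ for $n=5$. For $n\ge7$ it is at least $-1/(n\sin\frac\pi n)>-1/3$. All $U_\rho$ are diagonal in the Fourier basis, so the eigenvalues of every $W_R$ lie in
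$$J=[-\tfrac13,1].$$
In terms of the eigenvalues $\lambda_k$ of $W$, we have $F=\frac1N\sum_k\lambda_k^2$. The self-coupling is $w_0\equiv w(0)=\frac1N\sum_k\lambda_k\le\sqrt F$.

### *2.2. A stability condition: admissible states*

A *cluster state* consists of finitely many populations $p_i>0$ with sum one, and distinct $T$-periodic positions in $[-1,1]$ satisfying
$$X_i(t+1)=(1-\varepsilon)f(X_i(t))+\varepsilon H_t,\qquad H_t=\sum_ip_if(X_i(t)).\tag{2}$$
Put $d_i(t)=f'(X_i(t))$ and
$$L_t(\lambda)_{ij}=[(1-\varepsilon)\delta_{ij}+\varepsilon\lambda p_i]\,d_j(t),\qquad \Phi_{t,\tau}(\lambda)=L_{t-1}(\lambda)\cdots L_\tau(\lambda).$$
The eigenvalues of $\Phi_{T,0}(0)$ govern the splitting of the clusters, and those of $\Phi_{T,0}(1)$ govern their positions. Linear stability in the GCML means that both sets lie inside the unit circle [2].

We call the state *admissible* if $\Phi_{T,0}(\lambda)$ has spectral radius below one for all $\lambda\in J$. This is a condition of master stability type [10]. It is open, and by the implicit function theorem an admissible state depends analytically on $\varepsilon$ and the $p_i$.

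### *2.3. The symmetric states: MSCA*

Let $y_j$ be a $T$-cycle of $y\mapsto y^2-b$ with mean $\bar y$. Then $p_i=1/T$ and $X_i(t)=-y_{t+i}/[a(1-\varepsilon)]$ solve (2) on the foliation curve [2]
$$a(1-\varepsilon)^2=b+\varepsilon\bar y.\tag{3}$$
Set
$$m_j=2y_j,\qquad \mu=\prod_{j=1}^Tm_j,\qquad\eta=\frac{\varepsilon}{1-\varepsilon},\qquad s_n=\frac1T\sum_{j=1}^Tm_j\cdots m_{j+n-1}.$$
In the index $j=t+i$, the matrix $L_t$ becomes the time-independent map $v'_{j+1}=m_jv_j+(\eta\lambda/T)\sum_lm_lv_l$. This is a weighted cyclic shift plus a matrix of rank one. Since $s_{n+T}=\mu s_n$, its characteristic polynomial, computed at large $|z|$, is
$$(z^T-\mu)\Big(1-\eta\lambda\sum_{n\ge1}s_nz^{-n}\Big)=z^T-\mu-\eta\lambda\sum_{n=1}^Ts_nz^{T-n}.\tag{4}$$
Thus an MSCA of any period is admissible if $|\mu|+\eta\sum_{n=1}^T|s_n|<1$. For period three there is an exact criterion.

**Proposition 1.** *The p3c3 MSCA is admissible if and only if it is linearly stable in the GCML.*

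*Proof.* Only the "if" part needs proof. We use the classical parametrization of 3-cycles (see e.g. [11]). A cycle with sum $\sigma$ has $b=\sigma^2+\sigma+2$, and its points are the roots of
$$y^3-\sigma y^2-(\sigma^2+2\sigma+3)y+\sigma^3+2\sigma^2+3\sigma+1 .$$
Hence $\mu=-8(\sigma^3+2\sigma^2+3\sigma+1)$. This decreases with $\sigma$, and $|\mu|<1$ forces $-\frac12<\sigma<-\frac13$. Therefore
$$A\equiv-s_1=-\tfrac23\sigma\in(0,\tfrac13),\qquad B\equiv-s_2=\tfrac43(\sigma^2+2\sigma+3)>3.$$
With $\eta'=\eta\lambda$ and $\mu'=(1+\eta')\mu$, the polynomial (4) is $z^3+\eta'Az^2+\eta'Bz-\mu'$. By the Schur–Cohn test, its roots lie inside the unit circle exactly when
$$|\eta'A-\mu'|<1+\eta'B,\qquad|\eta'(B+\mu'A)|+\mu'^2<1.\tag{5}$$
By assumption (5) holds at $\lambda=1$. Write $\mu_1$ for $\mu'$ there, so that $|\mu'|\le|\mu_1|<1$ on $J$.

For $0\le\lambda\le1$, the first inequality follows from $A<B$. The left side of the second has $\eta'$-derivative $B+(1+2\eta')\mu A+2(1+\eta')\mu^2\ge B-2A>0$, so it is largest at $\lambda=1$.

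For $-\frac13\le\lambda<0$, we use (5) at $\lambda=1$ and $B>5A$ to get
$$1-|\mu'|\ge\tfrac12(1-\mu_1^2)>\tfrac12\eta(B-A)>|\eta'|(A+B).$$
The moduli of the three lower coefficients then sum to less than one, which implies stability. ∎

### *2.4. A state with two clusters: p3c2*

**Proposition 2.** *At $a=1.90$ there is an admissible p3c2 state with $0.03\le\varepsilon\le0.09$ and non-constant $H_t$.*

*Proof.* Let $\varepsilon_i=\varepsilon p_i$ range over $0.01\le\varepsilon_1\le0.04$ and $0.02\le\varepsilon_2\le0.05$. Start (2) at $X(0)=(0,-[a(1-\varepsilon_1)]^{-1/2})$, so that $-0.75<X_2(0)<-0.72$. Then
$$X(1)=\Big(1-\frac{\varepsilon_2}{1-\varepsilon_1},\,0\Big),\qquad X(2)=\big(1-(1-\varepsilon_2)Y,\ 1-\varepsilon_1Y\big),$$
where $Y=aX_1(1)^2\in[1.70,1.83]$. In particular $|X_1(2)|<0.8<X_2(2)<1$. On the four sides of the rectangle:

- $\varepsilon_2=0.02$ gives $|X_1(2)|>0.78$, so $X_1(3)<0$.
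- $\varepsilon_2=0.05$ gives $|X_1(2)|<0.63$, so $X_1(3)>0$.
- $\varepsilon_1=0.01$ gives $X_2(2)>0.98$, so $X_2(3)<-0.80$.
- $\varepsilon_1=0.04$ gives $X_2(2)<0.94$, so $X_2(3)>-0.68$.

By the Poincaré–Miranda theorem, $X(3)=X(0)$ somewhere in the rectangle. There $H_0=p_1X_1(1)>0>p_2X_2(0)=H_2$.

Because $d_1(0)=d_2(1)=0$, the matrix $\Phi_{3,0}(\lambda)$ has rank at most one. Its trace consists of two terms, each containing three slopes and both off-diagonal couplings. For $|\lambda|\le1$ the trace therefore has modulus at most $2(3.8)^3\varepsilon_1\varepsilon_2<0.22$. ∎

## 3. The universal persistence of PM's

Let the $x_P(0)$ be independent with a common distribution. The GCML at $N=\infty$ is represented by the independent maps
$$\bar x_P(t+1)=(1-\varepsilon)f(\bar x_P(t))+\varepsilon\bar h_t,\qquad\bar h_t=\mathbb Ef(\bar x_P(t)),\qquad\bar x_P(0)=x_P(0).$$
We say that it is *$\gamma$-close* to a cluster state at time $t_0$ if there are disjoint measurable sets $E_i\subset[X_i(t_0)-\gamma,X_i(t_0)+\gamma]$ with
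$$|\mathbb P(\bar x_P(t_0)\in E_i)-p_i|\le\gamma .$$
This allows an arbitrary turbulent transient, and a small fraction of maps may stay outside all clusters.

Give $P$ the label $I_P=i$ if $\bar x_P(t_0)\in E_i$, and $I_P=0$ if there is no such $i$. Call $P$ *$\delta$-locked* at time $t$ if $|h_P(t)-H_t|\le\delta$ and, when $I_P\neq0$, also $|x_P(t)-X_{I_P}(t)|\le\delta$.

**Theorem 1.** *Fix $D$, an admissible state and $\delta>0$. There is $\gamma>0$, and for each $t_0$ there are $c,F_0>0$, with the following property. Suppose the GCML is $\gamma$-close to the state at time $t_0$. Then, for every $N$ and every decreasing kernel with $F\le F_0$:*

*(a) Any given site is $\delta$-locked for all $t_0\le t\le e^{c/F}$, with probability at least $1-e^{-c/F}$.*

*(b) All sites are $\delta$-locked for all $t\ge t_0$, with probability at least $(1-e^{-c/F})^N$.*

The overall mean field $h_t$ is the lattice average of $h_P(t)$. So (a) gives $\mathbb E\max_t|h_t-H_t|\le\delta+2e^{-c/F}$ on that time range, and the MSD of the GCML is reproduced as well.

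Below, $\|\cdot\|$ is the maximal absolute row sum. Constants $C,c$ may change from line to line, but never depend on the kernel or on $N$.

### *3.1. Damping at every site*

Admissibility controls Fourier modes. We need control at each site, also for kernels with no single length scale. The next lemma applies the classical bound by support size and Euclidean norm [12] to one scale at a time.

**Lemma 1.** *A polynomial $g$ of degree at most $n$, $n\ge1$, satisfies $\|g(W)\|\le|g(0)|+n^{D/2}\max_J|g'|$.*

*Proof.* Put $W_{-1}=0$. The matrices commute, so
$$g(W)=g(0)+\sum_\rho\pi_\rho\int_0^1U_\rho\,g'(W_{\rho-1}+s\pi_\rho U_\rho)\,ds .$$
The argument of $g'$ is symmetric with spectrum in $J$. A row of the integrand therefore has Euclidean norm at most $(2\rho+1)^{-D/2}\max_J|g'|$. It is supported on at most $(2n\rho+1)^D\le n^D(2\rho+1)^D$ sites. The Cauchy–Schwarz inequality completes the proof. ∎

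Since $J$ is compact, $\Phi_{t,\tau}(\lambda)$ decays exponentially in $t-\tau$, uniformly on $J$. By the product rule, so does its $\lambda$-derivative. Lemma 1 then gives $\nu<1$ such that
$$\|\Phi_{t,\tau}(W)\|+\|\Phi_{t,\tau}(0)\|\le C\nu^{t-\tau}.\tag{6}$$

### *3.2. Cells and the spreading of defects*

By Cauchy–Schwarz, $\sum_{\rho\le R}\pi_\rho\le\sum_{|Q-P|\le R}W_{PQ}\le\sqrt{(2R+1)^DF}$. Hence, for every lattice shift $e$ and every $R$,
$$\sum_Q|W_{P,Q+e}-W_{PQ}|\le2\sqrt{(2R+1)^DF}+\frac{2D|e|}{2R+1}.\tag{7}$$
Cut $\Lambda$ into rectangular cells with sides in $[\ell,2\ell)$, and let $\mathcal A$ be the average over each cell. Both $\|W-\mathcal AW\|$ and $\|W-W\mathcal A\|$ are at most $4^D$ times the maximum of (7) over $|e|<2\ell$.

Given $0<\theta<1$, take $R=\lfloor c_1F^{-1/D}\rfloor$ and $\ell=\lfloor c_1^2F^{-1/D}\rfloor$ with $c_1=c_1(D,\theta)$ small. The cells fit in $\Lambda$ because $F\ge1/N$. For small $F$ we obtain
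$$\|W-\mathcal AW\|\le\theta,\qquad\|W-W\mathcal A\|\le\theta,\qquad c/F\le\ell^D\le1/F.\tag{8}$$

Suppose the cells are independently *bad*, each with probability at most $q_*$. Let $\Omega_0$ be the union of the bad cells, and let it spread by the rule
$$\Omega_{n+1}=\Omega_n\cup\{P:(W1_{\Omega_n})_P>\theta\}.\tag{9}$$
A long-range kernel has no light cone. We use instead a multiscale induction in the manner of [13], with scales chosen where the kernel has little weight.

**Lemma 2.** *There are $k_0$ and $M$, depending only on $D$ and $\theta$, such that $k\ge\max(k_0,2\ell)$ and $q_*\le k^{-M}$ imply $\mathbb P(P\in\Omega_k)\le2/k$ for every $P$.*

*Proof.* Put $G_j=4^jk^2$ and $R_{-1}=1$. For $j\ge0$, the intervals $(R_{j-1}G_j^i,R_{j-1}G_j^{i+1}]$ with $1\le i\le\lceil2^{j+3}/\theta\rceil$ are disjoint. So one of them has $\pi$-weight at most $\theta2^{-j-3}$. Call it $(R_j,G_jR_j]$. Then $R_j\to\infty$ and
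$$\ln R_j\le C2^j(j+\ln k).\tag{10}$$
Define thresholds by $\theta_0=\theta/4$ and
$$\theta_{j+1}=\theta_j+\theta2^{-j-3}+\frac\theta2\sum_{R_j<\rho\le R_{j+1}}\pi_\rho .$$
They never exceed $\theta$. Let $\Omega^j_n$ be the process (9) with $W_{R_j},\theta_j$ in place of $W,\theta$, and set $q_j=\max_P\mathbb P(P\in\Omega_k^j)$. Once $R_j\ge\rho_{\max}$ we have $\Omega_k\subset\Omega_k^j$. It therefore suffices to prove
$$q_j\le(2-2^{-j})/k .$$

For $j=0$ we have $q_0\le(2kR_0+1)^Dq_*\le1/k$ if $M$ is large, by (10). Assume the bound for $j$, and take $k_0\ge8/\theta$, so that $q_j\le\theta/4$.

The event $P\in\Omega_k^j$ depends only on the cells within distance $kR_j$ of $P$. Colour the sites with at most $(7kR_j)^D$ colours, so that sites of equal colour are more than $3kR_j$ apart. The events of one colour are then independent.

We use Janson's form of Hoeffding's inequality [14]. If $n$ variables in $[0,1]$ split into $n'$ classes, each consisting of independent variables, their mean exceeds its expectation by $s$ with probability at most $e^{-2ns^2/n'}$. For $G_jR_j<\rho\le\rho_{\max}$ this gives
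$$\mathbb P\big[(U_\rho1_{\Omega_k^j})_Q>\theta/2\big]\le e^{-c\,4^jk}.$$

Suppose none of these events occurs for $|Q-P|\le kR_{j+1}$ and $\rho\le R_{j+1}$. At such $Q$, for all $n\le k$,
$$(W_{R_{j+1}}-W_{R_j})1_{\Omega^j_n}\le\theta_{j+1}-\theta_j .$$
Induction on $n$ now gives $\Omega_n^{j+1}\subset\Omega_n^j$ within distance $(k-n)R_{j+1}$ of $P$. Consequently
$$q_{j+1}\le q_j+(3kR_{j+1})^{D+1}e^{-c\,4^jk}.$$
By (10), the last term is at most $2^{-j-1}/k$ for all $j$ when $k_0$ is large. ∎

### *3.3. Proof of Theorem 1*

Here $C$ depends only on $D$ and the state. Small numbers $\theta\le\gamma\le r/2$ will be fixed below.

**Exact equations.** Let $\Pi_i$ be the indicator of the label $i$, and put $\chi_i=\Pi_i-p_i$ for $i\ne0$. Sums over $i$ exclude $0$, so $\Pi_0=-\sum_i\chi_i$. Set $u_P=x_P-X_{I_P}$ if $I_P\ne0$, and $u_P=0$ otherwise. Define
$$\xi_P=h_P-H_t,\qquad\varphi=\sum_if(X_i)\chi_i,\qquad v_i=W(\Pi_iu).$$
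From (1) and (2),
$$\begin{aligned}
u_P(t+1)&=(1-\varepsilon)(d_{I_P}u_P-au_P^2)+\varepsilon\xi_P\qquad(I_P\ne0),\\
\xi&=\sum_id_iv_i+e_0,\\
v(t+1)&=L_t(W)v(t)+e(t),
\end{aligned}\tag{11}$$
where
$$\begin{aligned}
e_0&=W\varphi+W(\Pi_0f(x))-aW(u^2),\\
e_i&=\varepsilon p_iWe_0+\varepsilon W(\chi_i\xi)-(1-\varepsilon)aW(\Pi_iu^2).
\end{aligned}\tag{12}$$
The term $W(\chi_i\xi)$ carries the correlation between the labels and the field. We control it by the identity
$$W(\chi\,W\psi)=(W-W\mathcal A)(\chi\,W\psi)+W\mathcal A\big(\chi\,(W-\mathcal AW)\psi\big)+W\big((\mathcal A\chi)(\mathcal AW\psi)\big),\tag{13}$$
which holds for all fields $\chi,\psi$.

**Bad cells.** Call a cell bad if some $|\mathcal A\chi_i|>2\gamma$ on it, or if $|\mathcal Af(\bar x(t))-\bar h_t|>\theta$ on it for some $t<t_0$. Different cells are independent. Hoeffding's inequality and (8) give $q_*\le e^{-c/F}$ for small $F$.

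We shall use one rule repeatedly. If $|\psi|\le C$ everywhere and $|\psi|\le s$ off $\Omega_k$, then $|W\psi|\le s+C\theta$ off $\Omega_{k+1}$. Combining it with (8), (13) and $\xi=W(f(x)-H_t)$ gives, at all times,
$$|W\chi_i|+|W\varphi|+W\Pi_0+|W(\chi_i\xi)|\le C\gamma\quad\text{off }\Omega_1.\tag{14}$$

The rule also gives $W^j1_{\Omega_k}\le j\theta$ off $\Omega_{k+j}$. Now $\Phi_{\tau+n,\tau}$ is a polynomial of degree at most $n$, and its coefficients have total size at most $C^n$. Split $\psi$ into its parts off and on $\Omega_k$. With (6) we obtain
$$|\Phi_{\tau+n,\tau}(W)\psi|\le C\nu^ns+C\min(\nu^n,nC^n\theta)\quad\text{off }\Omega_{k+n}.\tag{15}$$
The sum $\Theta=\sum_{n\ge0}\min(\nu^n,nC^n\theta)$ tends to zero with $\theta$.

**The transient.** For $t<t_0$ we have $|Wf(\bar x)-\bar h_t|\le5\theta$ off $\Omega_1$. Let $\Delta_t$ be the maximum of $|x(t)-\bar x(t)|$ off $\Omega_t$. Since $|f'|\le4$, we have $\Delta_{t+1}\le4\Delta_t+7\theta$. If $\theta\le4^{-t_0-1}\gamma$, it follows that $|u(t_0)|\le2\gamma$ off $\Omega_{t_0}$, and $|v(t_0)|\le C\gamma$ off $\Omega_{t_0+1}$.

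**The induction.** Assume $|u(\tau)|\le r$ off $\Omega_{2\tau}$ for $t_0\le\tau\le t$. This is true for $t=t_0$. By (12) and (14), the bound $C(\gamma+r^2)$ holds for $|e_0(\tau)|$ off $\Omega_{2\tau+1}$, and for $|e(\tau)|$ off $\Omega_{2\tau+2}$. All these fields are bounded by $C$ everywhere. Apply (15) to each term of
$$v(t)=\Phi_{t,t_0}(W)v(t_0)+\sum_{\tau=t_0}^{t-1}\Phi_{t,\tau+1}(W)e(\tau).$$
The exceptional sets are $\Omega_{t+1}$ and $\Omega_{t+\tau+1}$, all contained in $\Omega_{2t+1}$. Hence
$$|\xi(t)|\le C(\gamma+r^2+\Theta)\quad\text{off }\Omega_{2t+1},$$
and likewise at the earlier times. Sum the first line of (11), using the bound on $\Phi(0)$ in (6). This gives $|u(t+1)|\le C(\gamma+r^2+\Theta)$ off $\Omega_{2t+2}$.

Choose $r\le\delta$ with $Cr\le\frac12$. Then choose $\gamma$ with $C\gamma\le r/4$, and finally $\theta$ so small that also $C\Theta\le r/4$. The induction closes, and every site outside $\Omega_{2t+1}$ is $\delta$-locked at time $t$.

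Lemma 2 with $k=\lfloor e^{c/(MF)}\rfloor$ gives (a), after decreasing $c$. If no cell is bad, all $\Omega_n$ are empty, which gives (b). ∎

## 4. The strength of PM's at equal $F$

### *4.1. The leading deviation from the GCML*

To compare kernels we prepare them identically. We set $x_P(0)=X_{I_P}(0)$, with labels drawn independently with probabilities $p_i$. Write $p$ and $d(t)$ for the vectors $(p_i)$ and $(d_i(t))$, and define
$$g_{i,t}(\lambda)=\lambda f(X_i(t))+\varepsilon\lambda^2\sum_{\tau=-\infty}^{t-1}f(X_i(\tau))\;d(t)\cdot\Phi_{t,\tau+1}(\lambda)\,p .$$
These functions depend only on the GCML state.

**Theorem 2.** *Fix $D$, an admissible state and $\delta>0$. There are $c,F_0>0$ such that, for every $N$, every decreasing kernel with $F\le F_0$, and $1/c\le t\le e^{c/F}$,*
$$h_P(t)=H_t-\varepsilon w_0\,\partial_\varepsilon H_t+\sum_i\big[g_{i,t}(W)\chi_i\big]_P+\mathcal R_P(t),\qquad\mathbb E\,\mathcal R_P(t)^2\le\delta^2F.\tag{16}$$

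*Proof.* Use the norm $\|\psi\|_*=\max_P(\mathbb E\psi_P^2)^{1/2}$. By Minkowski's inequality, a non-random matrix multiplies it by at most its row sum norm. Here $t_0=0$, $\Pi_0=0$ and $u(0)=0$.

Fix a small $r$, and let $\bar u$ be the maximum of $\|u(t)\|_*$ over $t\le e^{c/F}$. Theorem 1 with accuracy $r$ gives $\|u^2\|_*\le r\bar u+F$ for small $F$.

Write $\xi=W\varphi+W\psi$, where $\psi_P=f(x_P)-f(X_{I_P})$ and $|\psi|\le4|u|$. Take cells satisfying (8) with $\theta=r$. On each cell, $|\mathcal A\chi_i|\le r$ except with probability $e^{-c/F}$. Then (13) gives
$$\|W(\chi_iW\psi)\|_*\le C(r\bar u+F).$$

The remaining part of the correlation term is
$$[W(\chi_iW\varphi)]_P=\sum_{Q,R}W_{PQ}W_{QR}\,\chi_{i,Q}\,\varphi_R .$$
The terms with $Q=R$ sum to a variable with mean $w_0p_i(f(X_i)-H_t)$ and variance at most $Cw_0^2F\le CF^2$. Among the other terms, each is centred and is correlated only with its transpose. Their sum therefore has second moment at most $C\sum_{Q,R}W_{PQ}^2W_{QR}^2=CF^2$.

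Up to errors of norm $C(r\bar u+F)$, the last two lines of (11) thus read
$$\begin{aligned}
\xi&=W\varphi+\sum_id_iv_i,\\
v_i(t+1)&=[L_t(W)v]_i+\varepsilon p_iW^2\varphi+\varepsilon w_0p_i(f(X_i)-H_t).
\end{aligned}\tag{17}$$
We have $\|W\varphi\|_*\le C\sqrt F$ and $w_0\le\sqrt F$. So (6) and the first line of (11) give $\bar u\le C(\sqrt F+r\bar u)$. For small $r$ and $F\le r^2$, it follows that $\bar u\le C\sqrt F$ and that the errors are at most $Cr\sqrt F$.

By (6), $\xi$ therefore differs from the periodic solution of (17) by at most $C(r+\nu^t)\sqrt F$. The response of that solution to $\varphi$ is the sum in (16). The last forcing term in (17) is constant in space, so $W$ acts on it as $1$. Differentiating (2) in $\varepsilon$ shows that the periodic response to it is $v_i=-\varepsilon w_0p_i\,\partial_\varepsilon X_i$. This contributes $-\varepsilon w_0\partial_\varepsilon H_t$ to $\xi$. Taking $r$ and then $c$ small proves (16). ∎

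Below, $o(\cdot)$ refers to the limit $\delta\to0$, $F\to0$ within the range of Theorem 2.

### *4.2. The width of the p3c3 clusters*

Let $\omega=e^{2\pi\mathrm i/3}$ and $Z_P=\omega^{I_P}$, so that $\mathbb EZ_P=\mathbb EZ_P^2=0$. For the p3c3 MSCA, $\varphi_P(t)=\mathrm{Re}(\hat f\omega^tZ_P)$ with a constant $\hat f$. The variance of the three values $f(X_i)$ is $V=|\hat f|^2/2$.

In a mode with eigenvalue $\lambda$, the random part of (17) is $v_i(t+1)=m_{t+i}v_i+\varepsilon\lambda\xi/3$. For $\xi\propto\omega^t$ this gives $\sum_id_iv_i=\beta\lambda\xi$, where
$$\beta=\eta\sum_{n\ge1}s_n\omega^{-n}=\eta\,\frac{\mu-A\omega^2-B\omega}{1-\mu}.$$
The sum in (16) is therefore
$$\mathrm{Re}\big(\hat f\omega^t\,g(W)Z\big),\qquad g(\lambda)=\frac{\lambda}{1-\beta\lambda}.\tag{18}$$
By (4) and admissibility, the denominator does not vanish on $J$. Subtracting the lattice average yields
$$\mathbb E\,\frac1N\sum_P(h_P-h_t)^2=\frac VN\sum_{k\ne0}\frac{\lambda_k^2}{|1-\beta\lambda_k|^2}+o(F).$$
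The estimate $V\mathcal F$ of [4] is what results from dropping the feedback $\beta$.

Now insert (18) into the first line of (11), and condition on $I_P$. The term $Q=P$ is then no longer random, so the variance is proportional to $\sum_{Q\ne P}|g(W)_{PQ}|^2$. Also $g(W)_{PP}=w_0+O(F)$, because $|g(\lambda)-\lambda|\le C\lambda^2$. With $j=t+I_P$, the squared width of a cluster is
$$\mathrm{Var}\big(x_P(t)\mid I_P\big)=C_j\,\mathcal G+o(F),\qquad\mathcal G\equiv\frac1N\sum_k\frac{\lambda_k^2}{|1-\beta\lambda_k|^2}-w_0^2,\tag{19}$$
where
$$C_j=\frac{\varepsilon^2V\,|\omega^2+m_{j-1}\omega+m_{j-1}m_{j-2}|^2}{(1-\mu)^2}.$$
The factor $C_j$ does not depend on the kernel. It is positive, since it could vanish only if two distinct cycle points had $m_{j-1}=m_{j-2}=1$. Thus *the cluster widths are universal at equal $\mathcal G$*.

### *4.3. Comparison of the models*

Take $a=1.90$ and the superstable cycle $\mu=0$. Then $\sigma\approx-0.43016$, and (3) gives $\varepsilon\approx0.04054$. The state is admissible because $\eta(A+B)\approx0.143<1$. We find
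$$|1-\beta\lambda|^2=1-\eta(A+B)\lambda+\eta^2(A^2-AB+B^2)\lambda^2\approx1-0.1431\lambda+0.0157\lambda^2 .\tag{20}$$
On $J$ the reciprocal lies between $0.95$ and $1.15$. All three models of [4] have $w(0)=w(1)$, so $w_0^2\le3^{-D}F$. Hence
$$0.95-3^{-D}\le\mathcal G/F\le1.15 .$$
At equal small $F$, their cluster widths agree within a factor $1.4$. To see that they do not agree exactly, we take two limits.

**CML$_\kappa$.** Here $W=U_\kappa$ and $w_0=F$. Let $\kappa\to\infty$ with $4\kappa<N^{1/D}$. The weights $\lambda_k^2/(NF)$ sum to one. Under them, the first two moments of $\lambda$ are
$$(W^3)_{PP}/F\to(3/4)^D,\qquad(W^4)_{PP}/F\to(2/3)^D.$$
The numbers $3/4$ and $2/3$ are the densities at zero of sums of three and four uniform variables on $[-\frac12,\frac12]$. By Jensen's inequality, $(\mathcal G+w_0^2)/F$ is at least the reciprocal of the mean of (20).

**POW$_\alpha$ with $\alpha=D$.** Here $w(\rho)=w_0\rho^{-D}$ for $\rho\ge1$, and $w_0$ is of order $1/\ln N$. As $N\to\infty$ we have $F/w_0^2\to1+S$, where
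$$S=2\zeta(2),\quad8\zeta(3),\quad24\zeta(4)+2\zeta(6)\qquad(D=1,2,3).$$
Split $W$ into its entries within a fixed distance $R$ and the rest. The eigenvalues of the first part are at most $(2R+1)^Dw_0$ in modulus. Those of the second are at most one in modulus, with mean square at most $Cw_0^2R^{-D}$. Letting $N\to\infty$ and then $R\to\infty$ shows that $\frac1N\sum_k|\lambda_k|^3=o(F)$. Hence $\mathcal G/F\to S/(1+S)$.

We can choose $\kappa=\kappa(N)$ so that the two models have asymptotically the same $F$. Then $NF\to\infty$, so they also have asymptotically the same $\mathcal F$. Table I gives the result.

**Table I.** Limiting values and bounds for $\mathcal G/F$ at $a=1.90$, $\mu=0$.

| $D$ | CML$_\kappa$ | POW$_{\alpha=D}$ | ratio of squared widths |
|---|---|---|---|
| 1 | $\ge1.107$ | $0.767$ | $\ge1.44$ |
| 2 | $\ge1.079$ | $0.906$ | $\ge1.19$ |
| 3 | $\ge1.058$ | $0.966$ | $\ge1.09$ |

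The MSD, which measures strength in [4], also distinguishes the two models. Let $\mathcal M$ be the MSD of $H_t$. Average (16) over the lattice and take the MSD over whole periods. When $NF\to\infty$ we obtain, in the mean,
$$\mathrm{MSD}=\mathcal M-\varepsilon w_0\,\partial_\varepsilon\mathcal M+o(\sqrt F).$$
Wherever $\partial_\varepsilon\mathcal M\ne0$, the deviation from the GCML is of exact order $\sqrt F$ in POW$_{\alpha=D}$, but is $o(\sqrt F)$ in CML$_\kappa$.

Such states exist at $a=1.90$. Change the MSCA populations slightly, and put $\hat p=\sum_ip_i\omega^i$. Linearizing (2) gives (18) with $\lambda=1$ and $\hat p$ in place of $Z$. So the analytic function $\mathcal M$ has the expansion
$$\mathcal M=\frac{V}{|1-\beta|^2}\,|\hat p|^2+O(|\hat p|^3).$$
The coefficient is positive and analytic in $\varepsilon$ for $|\mu|<1$, and it tends to zero as $\mu\to1$. Its derivative therefore has only isolated zeros. At every other admissible $\varepsilon$, we have $\partial_\varepsilon\mathcal M\neq0$ for small $\hat p\ne0$.

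We add three remarks.

(i) The probabilities in Theorem 1 are optimal up to the constant $c$. Take CML$_\kappa$ with random labels and at least two clusters. A whole neighborhood carries the label $i$ with probability $p_i^{1/F}$, and there are of order $NF$ disjoint neighborhoods. For a suitable $i$ and small $\delta$, the centre of such a neighborhood is not locked at $t=0$. We do not claim that the lifetime $e^{c/F}$ is optimal.

(ii) In POW$_\alpha$ we have $F\ln N\to0$ for $\alpha\le D$. By Theorem 1(b), all sites then stay locked forever with probability tending to one. For $\alpha>D$ a fixed cube carries nearly all the weight, and the argument in (i) shows that this probability tends to zero. The threshold for complete locking is therefore exactly $\alpha=D$.

(iii) At their first transition point in $D=1$, Shimada and Tsukada report $\mathcal F=(8.5\pm1.5)\times10^{-3}$ for POW$_{0.9}$ and $(5.5\pm0.5)\times10^{-3}$ for CML$_\kappa$. Subtracting $w_0^2$, as (19) suggests, turns the first number into about $(6.7\pm1.2)\times10^{-3}$, and the two then overlap. This is only an indication, since our theorems do not reach that transition.

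## 5. Conclusion

We have examined the hypothesis of Shimada and Tsukada for admissible cluster attractors. These include every linearly stable p3c3 MSCA, and p3c2 states at $a=1.90$. We have proved that small $F$ alone makes them persist for a time $e^{c/F}$, for every decreasing coupling and every lattice size. We have also shown that $F$ fixes their strength only approximately. The exact leading law is (16), and for the p3c3 widths it replaces $\mathcal F$ by $\mathcal G$.

Theorem 1 assumes that the GCML itself comes close to the attractor. This holds for initial distributions concentrated near the clusters, but for a uniform start at $a=1.90$ the evidence is numerical [2]. Theorem 2 concerns independent initial labels. Clusters with internal chaos, remnants of PM's, and the transitions at larger $F$ remain open.
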